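\documentclass[a4paper,notitlepage]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Weak Coupling on Metric Trees with Long Range Potentials:
Exact Asymptotics and Oscillation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{1ex plus 0.5ex minus 0.2ex}
\maketitle

\begin{abstract}
Let $-E(\alpha)$ be the bottom of the spectrum of $-\Delta-\alpha V$ on a
regular metric tree of dimension $d$, where $V$ is symmetric and comparable
to $(1+|x|)^{-\gamma}$. Ekholm, Enblom and Kova\v{r}\'{\i}k found the order
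of magnitude of $E(\alpha)$, as $\alpha\to0+$, for $1<\gamma\le d\le2$,
$\gamma\ne2$. We find the leading term, including its coefficient, whenever
$\min\{\gamma,d\}<2$. We then prove that for $d>1$ this coefficient never
converges, whatever the tree and the potential. In the excluded case
$\gamma=d=2$ we show that $|\log E(\alpha)|$ is of order $\alpha^{-1/2}$.
Without regularity of the tree we obtain optimal upper and lower bounds,
which are of different orders.
\end{abstract}

\section{Introduction}

A weak attractive potential on the line always binds a particle. If $V$
decays faster than $|x|^{-\gamma}$ for some $\gamma>1$, then the lowest
eigenvalue $-E(\alpha)$ of $-\Delta-\alpha V$ satisfies
\begin{equation}\label{eq:line}
 E(\alpha)\sim\Big(\frac\alpha2\int_\reals V\Big)^2,\quad\alpha\to0+,
\end{equation}
see \cite{simon,bgs}. Slower decay was treated by Klaus \cite{klaus}, and
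star graphs by Exner \cite{exner}. In the plane $E(\alpha)$ is exponentially
small for a wide class of integrable potentials, \cite{simon,bsw}.

On a regular metric tree the dimension $d$, which measures the growth of the
number of branches, can be any real number $d\ge1$. Let $V$ be symmetric and
comparable to $(1+|x|)^{-\gamma}$. For $d<2$ and $\gamma>4-d$,
Kova\v{r}\'{\i}k \cite{kov} proved that $E(\alpha)$ lies between two
multiples of $\alpha^{2/(2-d)}$. The Lieb-Thirring inequalities of \cite{efk}
extend the upper bound to all $\gamma>d$. The work closest to ours is that of
Ekholm, Enblom and Kova\v{r}\'{\i}k \cite{eek}, who proved the two-sided
estimates
\begin{equation}\label{eq:eek}
 E(\alpha)\asymp
 \begin{cases}
 \alpha^{2/(2-\gamma)},&1<\gamma<d\le2,\\
 |\alpha\log\alpha|^{2/(2-\gamma)},&1<\gamma=d<2.
 \end{cases}
\end{equation}
Unlike \eqref{eq:line}, none of these results gives a leading coefficient.

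Here we determine the coefficient for all $d\ge1$ and $\gamma>0$ with
$\min\{\gamma,d\}<2$. It is the binding energy of a scaling limit of the
problem. One might expect it to converge, at least for suitable trees and
potentials. We prove that for $d>1$ this \emph{never} happens, see Theorem
\ref{thm:main}. Thus there is no instance of \eqref{eq:eek} in which the
ratio of the two sides has a limit. We also settle the endpoint
$\gamma=d=2$, and we find the optimal replacement for \eqref{eq:eek} when the
tree is not regular.

In Section \ref{sec:reduction} we pass to the scaling limit. The argument is
variational, as are those of \cite{fmv} for Pauli operators. The use of
scaling and compactness goes back to Kasahara's work on strings,
\cite{kasahara}; see also \cite{ekt}. In Section \ref{sec:osc} we show that
the binding energy of the limit problem cannot be a pure power of the
coupling constant. When the limiting potential is a point interaction, this
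could also be deduced from Krein's uniqueness theorem for strings. For
$\gamma<d$ it is an inverse problem for the ground state energy, of the kind
considered by Hall \cite{hall}, in which both the weight and the potential
are unknown and the potential is merely measurable. Sections \ref{sec:two}
and \ref{sec:general} deal with $d=2$ and with general trees.

Our main tool is analytic continuation in the coupling constant. A pure power
law would force certain subharmonic functions to vary too quickly across the
imaginary axis. The estimates needed for this are proved in the Appendices.

\section{Main Results}

We write $f\approx h$ if $f/h$ lies between two positive constants,
$f\asymp h$ if this holds for all small $\alpha>0$, and $f\sim h$ if
$f/h\to1$. The letters $c,C$ denote positive constants whose values may
change.

Throughout, $\Gamma$ is a metric tree of dimension $d\ge1$, so that its
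branching function satisfies $g(t)\approx(1+t)^{d-1}$; see Section
\ref{sec:trees}. The potential is measurable and
\[
 V(t)\approx(1+t)^{-\gamma},\qquad\gamma>0.
\]
With $-\Delta$ the Neumann Laplacian on $\Gamma$, put
\[
 E(\alpha)=-\inf\sigma\big(-\Delta-\alpha V(|\cdot|)\big),\quad
 M(r)=\int_0^rVg\,dt,\quad \beta=\min\{\gamma,d\}.
\]
Suppose that $\beta<2$. Let $N(r)=r^{d-\gamma}$ if $\gamma<d$, and
$N(r)=M(r)$ if $\gamma\ge d$. Define the length $r=r(\alpha)$ by
$\alpha r^{2-d}N(r)=1$. Then
\[
 r(\alpha)^{-2}\ \begin{cases}
 =\alpha^{2/(2-\gamma)},&\gamma<d,\\
 \asymp|\alpha\log\alpha|^{2/(2-d)},&\gamma=d,\\
 \sim(\alpha M(\infty))^{2/(2-d)},&\gamma>d.
 \end{cases}
\]
On the scale $r$, the tree and the potential are described by
\[
 w_r(t)=r^{1-d}g(rt),\qquad d\mu_r(t)=\frac{rV(rt)g(rt)}{N(r)}\,dt.
\]
We say that $(w_{r_n},\mu_{r_n})$ converges to the \emph{limit pair}
$(w,\mu)$ if $r_n\to\infty$, $w_{r_n}\to w$ almost everywhere, and
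$\mu_{r_n}\to\mu$ vaguely on $[0,\infty)$. Finally, let
\begin{equation}\label{eq:e}
 e(w,\mu)=\sup_u\frac{\int|u|^2\,d\mu-\int|u'|^2w\,dt}{\int|u|^2w\,dt},
\end{equation}
where $u\neq0$ runs over the Lipschitz functions on $[0,\infty)$ with bounded
support.

\begin{thm}\label{thm:main}
Let $\Gamma$ be regular and $\min\{\gamma,d\}<2$.
\begin{enumerate}[{\normalfont (i)}]
\item Every sequence $\alpha_n\to0+$ has a subsequence along which
$(w_{r(\alpha)},\mu_{r(\alpha)})$ converges. Along any sequence with limit
pair $(w,\mu)$,
\[
 E(\alpha)\sim e(w,\mu)\,r(\alpha)^{-2}.
\]
The limit points of $r(\alpha)^2E(\alpha)$ are exactly the values of $e$ on
the limit pairs, and they form a compact interval in $(0,\infty)$.
\item If $d>1$, then
\[
 \liminf_{\alpha\to0+}r(\alpha)^2E(\alpha)
 <\limsup_{\alpha\to0+}r(\alpha)^2E(\alpha).
\]
Moreover, $E$ is not regularly varying: there is no $p$ such that
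$E(s\alpha)/E(\alpha)\to s^p$, as $\alpha\to0+$, for all $s>0$.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:example}
Let $t^\gamma V(t)\to V_0$. If $d=1$, there is only one limit pair, so the
condition $d>1$ in (ii) is necessary.

For an example with $d>1$, let $\Gamma_{b,q}$ have branching number $b$ at
the distances $q,q^2,\dots$, so that $b=q^{d-1}$. Put
$w(t)=b^{\lfloor\log_qt\rfloor}$. Let $d\mu=V_0t^{-\gamma}w\,dt$ if
$\gamma<d$, and $\mu=\delta_0$ otherwise. Along $r=\lambda_jq^j$ with
$\lambda_j\to\lambda$, the limiting weight is $\lambda^{1-d}w(\lambda t)$.
Hence (i) and a change of variables give
\[
 E(\alpha)\sim\frac{P(r(\alpha))}{r(\alpha)^2},\qquad
 P(\lambda)=\lambda^2e(w,\lambda^{\beta-2}\mu)=P(q\lambda).
\]
The function $P$ is continuous, since $e(w,s\mu)$ is convex in $s$. By (ii)
it is not constant.
\end{rem}

If $d>2$ and $\gamma\ge2$, Hardy's inequality shows that $E(\alpha)=0$ for
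small $\alpha$; compare \cite{kov,efk}. The remaining case is $d=2\le\gamma$,
where we obtain asymptotics on the logarithmic scale. Put
$\ell(r)=\int_0^rdt/g(t)$.

\begin{thm}\label{thm:two}
Let $\Gamma$ be regular and $d=2\le\gamma$. Then
$E(\alpha)\asymp R(\alpha)^{-2}$, where $R(\alpha)$ is the first zero of the
solution of $-(g\varphi')'=\alpha Vg\varphi$, $\varphi(0)=1$,
$\varphi'(0)=0$. Furthermore:
\begin{enumerate}[{\normalfont (i)}]
\item If $\gamma=2$, then $-\log E(\alpha)\asymp\alpha^{-1/2}$. If in
addition $M(r)\sim A\log r$ and $\ell(r)\sim B\log r$, then
\[
 \log E(\alpha)\sim-\frac{\pi}{\sqrt{AB\alpha}}.
\]
\item If $\gamma>2$, then
$\alpha M(\infty)\,\ell\big(E(\alpha)^{-1/2}\big)\to1$.
\end{enumerate}
\end{thm}

For $\Gamma_{b,b}$ and $t^2V(t)\to V_0$ one has
$AB=V_0(b-1)^2/(b\log^2b)$. Exponential smallness for short range potentials,
as in (ii), was already noted in \cite{kov}.

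\begin{thm}\label{thm:general}
Let $1<\gamma\le d$ and $\gamma<2$. For any tree of dimension $d$, regular or
not, and all small $\alpha$,
\begin{align*}
 c\,\alpha^{\frac2{2-\gamma}}&\le E(\alpha)\le
 C\alpha^{\frac{2d}{d+1-\gamma}}&&\text{if }\gamma<d,\\
 c\,|\alpha\log\alpha|^{\frac2{2-d}}&\le E(\alpha)\le
 C|\alpha\log\alpha|^{2d}&&\text{if }\gamma=d.
\end{align*}
The order of the lower bound is attained by every regular tree, and that of
the upper bound by a comb.
\end{thm}

The two orders differ for all these $\gamma$ and $d$, so regularity cannot be
omitted from any case of \eqref{eq:eek}.

\section{Metric Trees and Their Scaling Limits}\label{sec:trees}

\subsection{The Tree and the Laplacian}

Let $\Gamma$ be a metric tree with root $o$, and let $|x|$ be the distance
from $x$ to $o$. We assume that each ball meets finitely many edges, that one
edge emanates from $o$, and that at least two emanate from every other
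vertex. Edges may be half-lines. The \emph{branching number} $b(x)$ is the
number of edges emanating from $x$ if $x$ is a vertex, and $1$ otherwise. The
tree is \emph{regular} if $b(x)$ depends only on $|x|$. The \emph{branching
function} is $g(t)=\#\{x:|x|=t\}$.

The operator $-\Delta$ is generated by the form $\int_\Gamma|f'|^2\,dx$ on
$H^1(\Gamma)$. This space consists of the continuous functions which are
locally absolutely continuous on each edge and satisfy $f,f'\in L^2(\Gamma)$.

\subsection{Limit Pairs}

From here to the end of Section \ref{sec:osc}, $\Gamma$ is regular and
$\beta<2$. The definitions give, uniformly for $r\ge1$,
\begin{equation}\label{eq:unif}
\begin{gathered}
 w_r(t)\approx(t+1/r)^{d-1},\qquad
 d\mu_r\le Ct^{-\gamma}w_r\,dt\quad\text{on }(0,\infty),\\
 \mu_r([0,t])\le C(t+1/r)^{d-\beta}\quad\text{for }0<t\le1.
\end{gathered}
\end{equation}

\begin{lem}\label{lem:pairs}
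Every sequence $r_n\to\infty$ has a subsequence along which $(w_r,\mu_r)$
converges. Every limit pair has the following properties.
\begin{enumerate}[{\normalfont (i)}]
\item $w(t)\approx t^{d-1}$, and $w$ is a non-decreasing step function on
$(0,\infty)$. At its jumps, $2\le w(t+)/w(t-)\le C$. An interval $[t_1,t_2]$
contains at most $C(1+\log(t_2/t_1))$ jumps. If $d>1$, there is at least one
jump.
\item If $\gamma<d$, then $d\mu=Uw\,dt$ with $U(t)\approx t^{-\gamma}$. If
$\gamma\ge d$, then $\mu=\delta_0$; in this case we put $U=0$.
\end{enumerate}
In particular, $(w,\mu)$ satisfies \eqref{eq:unif} with $1/r=0$.
\end{lem}
\begin{proof}
Helly's theorem gives a convergent subsequence of the monotone functions
$w_r$. By regularity, $w_r(t_2)/w_r(t_1)$ is a positive integer for
$t_1<t_2$. This property passes to the limit, and together with
$w\approx t^{d-1}$ it implies (i).

If $\gamma<d$, then $\mu_r$ has a density comparable to
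$(t+1/r)^{d-1-\gamma}$. Hence a subsequence converges, and the limit has no
atom at $0$ and a density comparable to $t^{d-1-\gamma}$. If $\gamma\ge d$,
then $\mu_r([0,t])=M(rt)/M(r)\to1$ for every $t>0$.
\end{proof}

\section{Reduction to a Limit Problem on the Half-Line}\label{sec:reduction}

Write $\|u\|_w^2=\int_0^\infty|u|^2w\,dt$. Let $H^1(w)$ be the space of
locally absolutely continuous functions on $(0,\infty)$ with
$\|u\|_w+\|u'\|_w<\infty$. The first lemma is well known, see \cite{ns,kov},
and holds for all $\gamma$ and $d$.

\begin{lem}\label{lem:radial}
If $\Gamma$ is regular, then $E(\alpha)$ is the supremum of
$\int_0^\infty(\alpha V|u|^2-|u'|^2)g\,dt$ over $u\in H^1(g)$ with
$\|u\|_g=1$.
\end{lem}
\begin{proof}
Symmetric test functions give one inequality. Given $f\in H^1(\Gamma)$, put
$u(t)=(g(t)^{-1}\sum_{|x|=t}|f(x)|^2)^{1/2}$. Regularity makes $u$
continuous, and $|u'(t)|^2g(t)\le\sum_{|x|=t}|f'(x)|^2$ by the Cauchy-Schwarz
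inequality. The norm and the potential energy are unchanged.
\end{proof}

A change of variables now yields
\begin{equation}\label{eq:scale}
 r^2E(s\alpha)=e(w_r,s\mu_r),\qquad r=r(\alpha),\quad s>0.
\end{equation}

\begin{lem}\label{lem:conv}
Let $(w_n,\mu_n)=(w_{r_n},\mu_{r_n})$ converge to $(w,\mu)$, and let $s>0$.
Then
\[
 e(w_n,s\mu_n)\to e(w,s\mu)\in(0,\infty).
\]
Moreover, the test functions in \eqref{eq:e} are dense in $H^1(w)$, the
natural map $H^1(w)\to L^2(\mu)$ is compact, and the supremum $e(w,s\mu)$ is
attained in $H^1(w)$.
\end{lem}
\begin{proof}
If $\mu=\delta_0$, then $d<2$ and $1/w$ is integrable near $0$, so $u(0)$ is
defined for $u\in H^1(w)$. For $0<\delta<1$ put
$u_\delta(t)=u(\max\{t,\delta\})$. For $t<\delta$,
\[
 |u(t)-u(\delta)|^2\le\int_t^\delta\frac{dy}{w_n}\int_0^\delta|u'|^2w_n\,dy.
\]
Integrating and using Fubini's theorem and \eqref{eq:unif}, we get
\begin{equation}\label{eq:near}
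 \int|u-u_\delta|^2d\mu_n\le C(\delta+1/r_n)^{2-\beta}\|u'\|_{w_n}^2,\qquad
 \|u-u_\delta\|_{w_n}\le\delta\|u'\|_{w_n}.
\end{equation}
Also $\int|u_\delta|^2d\mu_n\le C|u(\delta)|^2+C\delta^{-\gamma}\|u\|_{w_n}^2$
and $|u(\delta)|^2\le C_\delta\|u\|_{w_n}\|u'\|_{w_n}$. Taking $\delta$ small,
we find for large $n$ that
\begin{equation}\label{eq:formbound}
 s\int|u|^2d\mu_n\le\tfrac12\|u'\|_{w_n}^2+C_s\|u\|_{w_n}^2.
\end{equation}
These bounds also hold for $(w,\mu)$, with $1/r_n$ replaced by $0$. Thus
$u_\delta\to u$ in $H^1(w)$, and density follows by truncation and smoothing.
So the suprema may be taken over the Sobolev spaces, and $e:=e(w,s\mu)$ is
finite. For $u=(1-t/R)_+$ the numerator is at least
$csR^{d-\beta}-CR^{d-2}$, whence $e>0$. Fixed test functions show that
$\liminf e_n\ge e$, where $e_n=e(w_n,s\mu_n)$.

For the converse, pass to a subsequence along which $e_n$ tends to its upper
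limit. Choose $u_n$ with $\|u_n\|_{w_n}=1$ which attains $e_n$ up to $1/n$.
By \eqref{eq:formbound}, $\|u_n'\|_{w_n}$ is bounded. Along a further
subsequence, $u_n\to u$ uniformly and weakly in $H^1$ on compact subintervals
of $(0,\infty)$. On these intervals
$\sqrt{w_n}\,u_n'\rightharpoonup\sqrt w\,u'$ in $L^2$. Hence $\|u\|_w\le1$
and $\|u'\|_w\le\liminf\|u_n'\|_{w_n}$.

Since $\int_R^\infty|u_n|^2d\mu_n\le CR^{-\gamma}$, vague convergence gives
$\int|(u_n)_\delta|^2d\mu_n\to\int|u_\delta|^2d\mu$. By \eqref{eq:near} we
may let $\delta\to0$ and obtain $\int|u_n|^2d\mu_n\to\int|u|^2d\mu$.
Therefore
\[
 \limsup e_n\le s\int|u|^2d\mu-\|u'\|_w^2\le e\|u\|_w^2\le e.
\]
Equality holds throughout, so $u$ is a maximizer. The same argument with the
fixed pair $(w,\mu)$ proves compactness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
Combine \eqref{eq:scale} with Lemmas \ref{lem:pairs} and \ref{lem:conv}.
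Every limit pair occurs, because $r(\alpha)$ takes all large values. The
function $r(\alpha)^2E(\alpha)$ is continuous and has neither $0$ nor
$\infty$ as a limit point. Its limit points thus form a compact interval in
$(0,\infty)$.
\end{proof}

\section{Oscillation of the Bottom of the Spectrum}\label{sec:osc}

\begin{thm}\label{thm:rigid}
Let $d>1$ and let $(w,\mu)$ be a limit pair. There is no $a>0$ such that
\begin{equation}\label{eq:power}
 e(w,a\kappa^{2-\beta}\mu)=\kappa^2\quad\text{for all }\kappa>0.
\end{equation}
\end{thm}

We assume \eqref{eq:power} and derive a contradiction from four lemmas, the
last of which is proved in Appendix \ref{app:growth}.

For $\kappa\in\mathbb C\setminus(-\infty,0]$ put $s=a\kappa^{2-\beta}$. Let
$\phi=\phi(\cdot,\kappa)$ solve
\begin{equation}\label{eq:volterra}
 \phi(t)=1+\int_0^t\frac1{w(y)}
 \Big(\kappa^2\int_0^y\phi w-s\int_{[0,y]}\phi\,d\mu\Big)dy.
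\end{equation}
We have $\int_0^yw\le yw(y)$ and $\mu([0,y])\le Cy^{1-\beta}w(y)$. Hence the
successive approximations converge, $\phi(t)$ and $\phi'(t\pm)$ are
holomorphic in $\kappa$, and
\begin{equation}\label{eq:small}
 |\phi(t)-1|+|t\phi'(t\pm)|\le C|\kappa t|^{2-\beta}
 \quad\text{if }|\kappa t|\le1.
\end{equation}
In particular $|\phi'|^2w$ is integrable near $0$. Between the jumps of $w$
we have $\phi''=(\kappa^2-sU)\phi$. The functions $\phi$ and $w\phi'$ are
continuous on $(0,\infty)$ and have no common zero.

Consider the bilinear form
\[
 h_\kappa[u,v]=\int(u'v'+\kappa^2uv)w\,dt-s\int uv\,d\mu.
\]
By \eqref{eq:volterra}, integration by parts and density,
$h_\kappa[\phi,v]=0$ for all $v\in H^1(w)$ with bounded support.

\begin{lem}\label{lem:decay}
If $\re\kappa>0$, then $\phi\in H^1(w)$ and $h_\kappa[\phi,\bar\phi]=0$.
\end{lem}
\begin{proof}
The form $h_\kappa[u,\bar v]$ defines a holomorphic family of bounded
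operators on $H^1(w)$. Its second term is compact by Lemma \ref{lem:conv}.
Its first term is invertible, because
\[
 \re\big(\kappa^{-1}(\|u'\|_w^2+\kappa^2\|u\|_w^2)\big)
 =(\re\kappa)\big(|\kappa|^{-2}\|u'\|_w^2+\|u\|_w^2\big).
\]
For every $\kappa>0$, the maximizer corresponding to \eqref{eq:power} lies in
the kernel. By the analytic Fredholm theorem, the kernel contains some
$u\ne0$ whenever $\re\kappa>0$. Let $\omega$ be smooth, with bounded support
and equal to $1$ near $0$. Then
\[
 0=h_\kappa[u,\omega\phi]-h_\kappa[\phi,\omega u]
 =\int\omega'\,w(u'\phi-u\phi')\,dt.
\]
The Wronskian $w(u'\phi-u\phi')$ is constant, so it vanishes. Hence $\phi$ is
a multiple of $u$.
\end{proof}

We study $\phi$ for large $\kappa$ near the imaginary axis. From now on
$z=x+iy$ belongs to the rectangle
\[
 \Omega=\{|x|<x_0,\ 1<y<4\},
\]
where $x_0\le1$ is so small that $\zeta=az^{2-\beta}$ has positive imaginary
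part in $\Omega$. For large $k>0$ put
\[
 \psi(t)=\phi(t/k,kz),\qquad W(t)=k^{-\gamma}U(t/k),\qquad
 \theta=\min\{\gamma,1\}.
\]
Then $\psi''=(z^2-\zeta W)\psi$ between the jumps of $w(\cdot/k)$, and
$0\le W(t)\le Ct^{-\gamma}$. All constants below are independent of $k$ and
$z$.

\begin{lem}\label{lem:flux}
There is a $C_0$ such that, if $t\ge1$ and $|x|\ge C_0t^{-\theta}$, then
\[
 |\psi'(t\pm)+m\psi(t)|^2\approx|\psi(t)|^2+|\psi'(t\pm)|^2
\]
uniformly for $m\in\mathbb C$ with $|m|\le6$ and $\im m\le-1/2$.
\end{lem}
\begin{proof}
Let $\kappa=kz$, so that $\im s>0$. By \eqref{eq:volterra},
\[
 \im(w\phi'\bar\phi)(t)
 =\im(\kappa^2)\int_0^t|\phi|^2w-\im s\int_{[0,t]}|\phi|^2d\mu.
\]
For $x\le0$ this is non-positive. For $x>0$ it equals
$-\int_t^\infty(\im(\kappa^2)-U\im s)|\phi|^2w$, by Lemma \ref{lem:decay}.
After rescaling, the bracket becomes $k^2(2xy-W\im\zeta)$. This is
non-negative on $(t,\infty)$ if $t\geq1$ and $x\ge C_0t^{-\theta}$.

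So in both cases $\im(\psi'\bar\psi)\le0$ at $t\pm$. With $D=\psi'+m\psi$ we
get $\im(D\bar\psi)\le-|\psi|^2/2$. Thus $|\psi|\le2|D|$ and
$|\psi'|\le13|D|$. The opposite bound is trivial.
\end{proof}

Fix a jump $t_0$ of $w$, and let $b=w(t_0+)/w(t_0-)\ge2$ and $T=kt_0$. Then
$\psi'(T-)=b\psi'(T+)$. The functions
\[
 v_\pm(z)=\tfrac12\log\big(|\psi(T)|^2+|\psi'(T\pm)|^2\big)
\]
are smooth and subharmonic in $\Omega$. Fix a non-negative
$\chi\in C_c^\infty(1,4)$ with $\chi=1$ on $[3/2,3]$, and write
\[
 \av v(x)=\int v(x+iy)\chi(y)\,dy.
\]

\begin{lem}\label{lem:jump}
Let $\delta=k^{-\theta/2}$. Then
$\av{v_--v_+}(\delta)-\av{v_--v_+}(-\delta)$ has a positive limit as
$k\to\infty$.
\end{lem}
\begin{proof}
Choose $c<t_0/2$ such that $T$ is the only jump in $[T-ck,T+ck]$. For
$x=\pm\delta$, Lemma \ref{lem:flux} shows that
$\rho=(\psi'+z\psi)/(\psi'-z\psi)$ is uniformly bounded on this interval.
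Away from $T$,
\[
 \rho'=2z\rho+\frac{\zeta W}{2z}(1-\rho)^2=2z\rho+O(k^{-\theta}).
\]
Integrating from $T\pm ck$ to $T$, we obtain
\[
 |\rho(T\pm)|\le C\big(e^{-2c\delta k}+k^{-\theta}/\delta\big)\to0
 \qquad\text{for }x=\pm\delta.
\]
Hence $\psi'(T\pm)/\psi(T)\to-iy$ for $x=\pm\delta$, uniformly in $y$. The
limits of $2(v_--v_+)$ for $x=\delta$ and $x=-\delta$ are therefore
\[
 \log\frac{1+b^2y^2}{1+y^2}\quad\text{and}\quad
 \log\frac{1+y^2}{1+b^{-2}y^2}.
\]
The first is larger, since $b^2+b^{-2}>2$.
\end{proof}

\begin{lem}\label{lem:growth}
For every sufficiently small $\eta>0$ there are constants $C$ and $n\ge1$,
and harmonic functions $\Phi_k$ on $\Omega$, such that for large $k$
\[
 |v_\pm(z)-\Phi_k(z)|\le Ck^\eta|x|^{-n},\qquad z\in\Omega,\quad x\ne0.
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Take $\eta<\theta/2$ in Lemma \ref{lem:growth}. Apply Proposition
\ref{prop:sub} to the subharmonic functions $v_\pm-\Phi_k$, with
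$\delta=k^{-\theta/2}$, and subtract. This gives
\[
 \av{v_--v_+}(\delta)-\av{v_--v_+}(-\delta)=O(k^{\eta-\theta/2}),
\]
which contradicts Lemma \ref{lem:jump}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
Suppose that $E(s\alpha)/E(\alpha)\to s^p$ for all $s>0$. Then
$\log E(2^{-j})/\log2^{-j}\to p$, so $p=2/(2-\beta)$ by part (i). For any
limit pair, \eqref{eq:scale} and Lemma \ref{lem:conv} give
$e(w,s\mu)=s^pe(w,\mu)$. This is \eqref{eq:power} with $a=e(w,\mu)^{-1/p}$,
which is impossible. Hence $E$ is not regularly varying.

On the other hand, $r(\alpha)$ is regularly varying. Indeed, it is the
inverse of the decreasing function $r^{d-2}/N(r)$, which is regularly varying
with index $\beta-2<0$. So $r(\alpha)^2E(\alpha)$ cannot have a positive
finite limit.
\end{proof}

\section{Trees of Dimension Two}\label{sec:two}

\begin{proof}[Proof of Theorem \ref{thm:two}]
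The function $J=-g\varphi'$ is positive and increasing as long as
$\varphi>0$. Since $\ell(\infty)=\infty$, there is a first zero $R$. Being
positive, $\varphi$ is the first eigenfunction on $(0,R)$, so that
\[
 \frac1\alpha=\sup\Big\{\int_0^RV|u|^2g:\ u(R)=0,\ \int_0^R|u'|^2g=1\Big\}.
\]
Let $\nu_R$ be the image of the probability measure $Vg\,dt/M(R)$ on $[0,R]$
under $t\mapsto\ell(t)/\ell(R)$. Changing variables, we get
\begin{equation}\label{eq:R}
 \alpha M(R)\ell(R)\Lambda(\nu_R)=1,
\end{equation}
where
$\Lambda(\nu)=\sup\{\int|f|^2d\nu:f(1)=0,\ \int_0^1|f'|^2\le1\}\le1$. In
particular $R\to\infty$ as $\alpha\to0+$.

To bound $E(\alpha)$ from below, let $J_0=J(R)$ and
$c_0=J_0(\ell(2R)-\ell(R))\asymp J_0$. Put $u=\varphi+c_0$ on $[0,R]$ and
$u=J_0(\ell(2R)-\ell)_+$ on $[R,\infty)$. We have
$\int_0^R\varphi'^2g=\alpha\int_0^RV\varphi^2g$ and
$\alpha\int_0^RV\varphi g=J_0$. Therefore
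\[
 \int_0^\infty(\alpha Vu^2-u'^2)g\,dt\ge2c_0J_0-c_0J_0\ge cJ_0^2.
\]
Since $J\le J_0$ on $[0,R]$, we have $u(t)\le CJ_0\log\frac{1+2R}{1+t}$ on
$[0,2R]$. So $\|u\|_g^2\le CJ_0^2R^2$, and $E(\alpha)\ge cR^{-2}$.

For the upper bound let $S=R/2$. Then
$\varphi(S)\ge J(S)(\ell(R)-\ell(S))\ge cJ(S)$. For every $u\in H^1(g)$,
\[
 \int_0^S(|u'|^2-\alpha V|u|^2)g
 =\int_0^S\Big|\Big(\frac u\varphi\Big)'\Big|^2\varphi^2g
 -\frac{J(S)}{\varphi(S)}|u(S)|^2\ge-C|u(S)|^2.
\]
Moreover,
\[
 C|u(S)|^2\le\frac{2C}{g(S)}\int_S^\infty|uu'|g
 \le\int_S^\infty(|u'|^2+C'R^{-2}|u|^2)g.
\]
As $\alpha V\le CR^{-2}$ on $(S,\infty)$, Lemma \ref{lem:radial} gives
$E(\alpha)\le CR^{-2}$.

It remains to evaluate \eqref{eq:R}. By the Arzel\`a-Ascoli theorem,
$\Lambda$ is continuous under weak convergence of measures. If $\gamma>2$,
then $\nu_R\to\delta_0$ and $\Lambda(\delta_0)=1$. Since
$\ell(E^{-1/2})=\ell(R)+O(1)$, this proves (ii).

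If $\gamma=2$, then $M(R)\asymp\ell(R)\asymp\log R$. The function $f(t)=1-t$
gives
\[
 \Lambda(\nu_R)\ge\frac{M(\sqrt R)}{M(R)}
 \Big(1-\frac{\ell(\sqrt R)}{\ell(R)}\Big)^2\ge c.
\]
Hence $\log R\asymp\alpha^{-1/2}$. Under the additional assumption in (i),
$\nu_R$ tends to Lebesgue measure, for which $\Lambda=4/\pi^2$. Then
$2\log R\sim\pi/\sqrt{AB\alpha}$.
\end{proof}

\section{Trees Without Symmetry}\label{sec:general}

\begin{proof}[Proof of Theorem \ref{thm:general}]
For the lower bound take $f=(1-|x|/(Kr))_+$, with $r=r(\alpha)$ and $K\ge2$.
Then
\[
 \int_\Gamma(\alpha Vf^2-f'^2)\ge r^{d-2}(cK^{d-\gamma}-CK^{d-2}),\qquad
 \int_\Gamma f^2\le C(Kr)^d.
\]
A large fixed $K$ gives $E(\alpha)\ge cr^{-2}$. Regular trees attain this
order by Theorem \ref{thm:main}.

For the upper bound let $L\ge2$, $\kappa=L^{-d}$ and
$Q_X=\int_X(|f'|^2+\kappa^2|f|^2)$, where $f\in H^1(\Gamma)$. As in
\cite{efk}, we cut the tree into half-lines. Choose an outgoing ray from each
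of the $g(L)$ points with $|x|=L$, and start a new ray along every edge that
leaves a chosen one. These rays cover $\{|x|\ge L\}$ and overlap only at
vertices. On each ray $X$ we have $\sup_X|f|^2\le\kappa^{-1}Q_X$ and
$\int_XV\le CL^{1-\gamma}$. Summing,
\[
 \int_{|x|>L}V|f|^2\le CL^{d+1-\gamma}Q_\Gamma\le CLM(L)Q_\Gamma.
\]
At one of the $g(L)$ initial points,
$|f|^2\le Q_\Gamma/(\kappa g(L))\le CLQ_\Gamma$. The ball $\{|x|\le L\}$ has
diameter at most $2L$, so $|f|^2\le CLQ_\Gamma$ on the whole ball. Altogether
$\int_\Gamma V|f|^2\le C_1LM(L)Q_\Gamma$. Choosing $L$ with
$C_1\alpha LM(L)=1$ gives $E(\alpha)\le L^{-2d}$. This is the stated bound,
because $LM(L)\approx L^{d+1-\gamma}$ for $\gamma<d$ and
$LM(L)\approx L\log L$ for $\gamma=d$.

Finally, form a comb by attaching a half-line to $[0,\infty)$ at each point
$j^{1/(d-1)}$, $j=1,2,\dots$. This tree has dimension $d$. Let $f=(1-t/L)_+$
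on the spine, and let it decay exponentially at the rate $L^{-d}$ along each
tooth. It is non-zero on at most $L^{d-1}$ teeth, and $f\ge1/6$ for
$|x|\le L/2$. Hence
\[
 \int f'^2\le\frac2L,\qquad\int f^2\le2L^{2d-1},\qquad\int Vf^2\ge c_1M(L).
\]
Choosing $L$ with $c_1\alpha LM(L)=4$ gives $E(\alpha)\ge L^{-2d}$.
\end{proof}

\appendix
\section{Appendix: A Bound for Subharmonic Functions}

We use $\Omega$, $\chi$ and $\av\cdot$ from Section \ref{sec:osc}. The first
step of the next proof is a simple case of Domar's theorem, \cite{domar}.

\begin{prop}\label{prop:sub}
Let $n\ge1$ and $Q>0$. If $v$ is smooth and subharmonic in $\Omega$ and
$|v(z)|\le Q|x|^{-n}$, then
\[
 |\av v(\delta)-\av v(-\delta)|\le C_nQ\delta,\qquad0<\delta<x_0/2.
\]
\end{prop}
\begin{proof}
We may take $Q=1$. Let $\Omega'\Subset\Omega$ be a rectangle, and let $D(z)$
be the distance to its boundary. Put $q=1/(2n)$, $f=\max\{v,0\}$ and
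$A=\sup_{\Omega'}D^{2/q}f<\infty$. The mean value inequality on the disc of
radius $D(z)/2$ gives
\[
 f(z)\le CD(z)^{-2}\big(AD(z)^{-2/q}\big)^{1-q}\iint_\Omega f^q
 \le CA^{1-q}D(z)^{-2/q},
\]
since $f^q\le|x|^{-1/2}$. Hence $A\le C$.

The admissible functions $v$ are thus uniformly bounded above on compact
sets. They are also uniformly bounded below at any fixed point with $x\ne0$.
On a connected open set, a sequence of subharmonic functions that is locally
uniformly bounded above either tends to $-\infty$ locally uniformly or has a
subsequence converging in $L^1_{\rm loc}$, \cite[Thm.~4.1.9]{hormander}.
Therefore the functions $v$ are bounded in $L^1_{\rm loc}(\Omega)$. So are
the non-negative functions $\Delta v$, as one sees by testing against a
cut-off function. Since
\[
 \av v''=\int\chi\,\Delta v\,dy-\int\chi''v\,dy,
\]
both $\av v$ and $\av v''$ are bounded in $L^1(-x_0/2,x_0/2)$. Hence $\av v'$
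is uniformly bounded on this interval.
\end{proof}

\section{Appendix: Growth of the Regular Solution}\label{app:growth}

We keep the notation of Section \ref{sec:osc} and the assumption
\eqref{eq:power}. We shall expand $v_\pm$ in powers of the potential. The
quadratic term has a sign which controls the Fourier transform of the
potential, much as in the trace formula used in \cite{dk}. The Fourier
transform is normalized to be unitary.

\begin{proof}[Proof of Lemma \ref{lem:growth}]
Let $0<\eta<1$, with $\eta<1-2\gamma$ if $\gamma<1/2$. Put
\[
 Y=k^\eta,\qquad\eps=Y^{-\theta},\qquad F=W\mathbf 1_{[Y,T]}.
\]
Then $\|F\|_\infty\le C\eps$ and $\|F\|_1\le Ck$.

By \eqref{eq:small}, $|\psi|^2+|\psi'|^2\approx1$ at a small fixed $t_*>0$.
On $[t_*,t]$ the coefficient $z^2-\zeta W$ is uniformly bounded and, for
$t\ge1$, there are $O(1+\log t)$ jumps. Gronwall's inequality gives
\begin{equation}\label{eq:crude}
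 \big|\log(|\psi(t)|^2+|\psi'(t\pm)|^2)\big|\le Ct,\qquad t\ge1,\ z\in\Omega.
\end{equation}

\emph{Step 1: Expansion.} For $x\ne0$ let $\mathcal R=(d/dt+2z)^{-1}$ on
$\reals$. This is the Fourier multiplier $(2z+i\xi)^{-1}$, and its
convolution kernel has $L^1$ norm $1/(2|x|)$. Define
\[
 p_1=\mathcal RF,\qquad p_n=\sum_{j=1}^{n-1}\mathcal R(p_jp_{n-j}).
\]
Then $p_n$ is a sum of at most $4^n$ terms, each containing $n$ factors $F$
and $2n-1$ operators $\mathcal R$. Thus
$\|p_n\|_\infty\le C^n|x|^{1-2n}\eps^n$. Moreover,
$\int_\reals p_n=P_n(F,\dots,F)$ for an $n$-linear form $P_n$ which, by the
inequalities of Young and H\"older, satisfies
\begin{equation}\label{eq:multi}
 |P_n(f_1,\dots,f_n)|\le C^n|x|^{-2n}\prod_j\|f_j\|_{q_j},\qquad
 \sum_j\frac1{q_j}=1.
\end{equation}
The same bound, with all $f_j=F$, holds for $\|p_n\|_1$.

Let $|x|\ge\eps^{1/4}$ and let $k$ be large. Then $p=\sum\zeta^np_n$
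converges in $L^1\cap L^\infty$, and
\[
 p'+2zp=p^2+\zeta F,\qquad\|p\|_\infty\le C\eps/|x|\le|x|/2.
\]
On each of the two half-lines outside $[Y,T]$ we have $p'=(p-2z)p$. There
$|p|$ is monotone and $\big||p|'\big|\ge|x||p|$, so these half-lines
contribute $O(1)$ to $\int p$.

Put $m=p-z$ and $D=\psi'+m\psi$. On $[Y,T]$ we have $m'=m^2-z^2+\zeta W$, and
therefore $D'=mD$ between the jumps. By Lemma \ref{lem:flux},
$|D|^2\approx|\psi|^2+|\psi'|^2$ on $[Y,T]$. In particular, $\log|D|$ changes
by $O(1)$ at each of the $O(\log k)$ jumps. Using \eqref{eq:crude} at $t=Y$,
we find $v_\pm=\re\int_Y^Tm\,dt+O(Y)$. Consequently
\begin{equation}\label{eq:expand}
 v_\pm=-Tx+\re\sum_{n=1}^{n_0}\zeta^nP_n(F,\dots,F)+O(Y),\qquad
 |x|\ge\eps^{1/4}.
\end{equation}
Here $n_0$ is fixed with $\eta\theta(n_0/2-1)\ge1$. The omitted terms sum to
$O(1)$, since the $n$th is at most $C^nk\eps^{n/2-1}$ by \eqref{eq:multi}.

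\emph{Step 2: The harmonic part.} Let $\omega$ be smooth, even and supported
in $[-1,1]$, with $0\le\omega\le1$ and $\omega=1$ on $[-1/2,1/2]$. Write
$F=L+H$, where $\hat L(\xi)=\omega(n_0\xi)\hat F(\xi)$. The functions $L$ and
$H$ are real, and their $L^q$ norms are at most $C\|F\|_q$. Insert this
decomposition into \eqref{eq:expand}.

In Fourier variables, $P_n(f_1,\dots,f_n)$ is an integral over the hyperplane
$\sum\xi_j=0$. The integrand is $\prod\hat f_j(\xi_j)$ times a linear
combination of products of factors
\[
 \Big(2z+i\sum_{j\in I}\xi_j\Big)^{-1},\qquad I\subset\{1,\dots,n\}.
\]
The formula is the same for both signs of $x$. Suppose that at most one $f_j$
equals $H$ and the others equal $L$. Then either $I$ or its complement
involves only factors $L$, so $|\sum_{j\in I}\xi_j|\le1$ on the support of
the integrand. Since $|2z|>2$, such a term extends holomorphically to all of
$\Omega$, and it is $O(k^{n_0})$ there. Let $\Phi_k$ be the sum of $-Tx$ and
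the contributions of these terms to \eqref{eq:expand}. It is harmonic in
$\Omega$.

The other terms contain $H$ at least twice. Those with $n\ge3$ are
$O(\eps|x|^{-6}\|H\|_2^2)$ by \eqref{eq:multi}. As $|\hat H|$ is even, the
one with $n=2$ is
\[
 G(z)=\frac{\zeta^2}{2z}\int\frac{|\hat H(\xi)|^2}{4z^2+\xi^2}\,d\xi
 =\frac{\zeta^2}{4z^2}\int\frac{|\hat H(2\tau)|^2}{z-i\tau}\,d\tau.
\]
We have shown that
\begin{equation}\label{eq:G}
 v_\pm-\Phi_k=\re G+O\big(Y+\eps|x|^{-6}\|H\|_2^2\big),\qquad
 |x|\ge\eps^{1/4}.
\end{equation}
Clearly $|G|\le C\|H\|_2^2/|x|$. For $|x|<\eps^{1/4}=k^{-\eta\theta/4}$,
\eqref{eq:crude} gives $|v_\pm-\Phi_k|\le Ck^{n_0}$, which is bounded by a
fixed power of $1/|x|$. Hence, for some $n_1$ and throughout $\Omega$,
\begin{equation}\label{eq:almost}
 |v_\pm-\Phi_k|\le C\big(Y+\|H\|_2^2\big)|x|^{-n_1}.
\end{equation}
It remains to prove that $\|H\|_2^2\le CY$. If $\gamma\ge1/2$, this follows
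from $\|F\|_2^2\le C\log k$.

\emph{Step 3: The case $\gamma<1/2$.} Now $\beta=\gamma$. Let
$\delta=\eps^{1/7}$. Proposition \ref{prop:sub}, \eqref{eq:almost} and
\eqref{eq:G} give
\begin{equation}\label{eq:Gjump}
 |\av{\re G}(\delta)-\av{\re G}(-\delta)|\le C\big(Y+\delta\|H\|_2^2\big).
\end{equation}
Put $f_x(y)=\frac14a^2(x+iy)^{2-2\gamma}\chi(y)$, a family of test functions
depending smoothly on $x$. The identity
$(\pm\delta+iu)^{-1}=\pm\int_0^\infty e^{-\lambda\delta\mp i\lambda u}d\lambda$
and Fourier inversion show that, uniformly in $\tau\in\reals$,
\[
 \int\Big(\frac{f_\delta(y)}{\delta+i(y-\tau)}
 -\frac{f_{-\delta}(y)}{-\delta+i(y-\tau)}\Big)dy=2\pi f_0(\tau)+O(\delta).
\]
Here $\re f_0(\tau)=-\frac14a^2\cos(\pi\gamma)\tau^{2-2\gamma}\chi(\tau)$ and
$\cos(\pi\gamma)>0$. Thus \eqref{eq:Gjump} implies
\begin{equation}\label{eq:band}
 \int_3^6|\hat H(\xi)|^2d\xi\le C\big(Y+\delta\|H\|_2^2\big).
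\end{equation}

The function $U_0=U\mathbf 1_{(0,t_0)}$ lies in $L^2(\reals)$ and does not
depend on $k$. Put $S(k)=\int_k^\infty|\hat U_0|^2d\xi$. We have
$\|F-k^{-\gamma}U_0(\cdot/k)\|_2^2\le CY$, and $\hat H$ vanishes for
$|\xi|\le1/(2n_0)$. Therefore
\begin{equation}\label{eq:HS}
 \|H\|_2^2\le C\big(Y+k^{1-2\gamma}S(k/(2n_0))\big).
\end{equation}
Since $\hat H=\hat F$ on $[3,6]$, \eqref{eq:band} and \eqref{eq:HS} give, for
all large $k$,
\[
 S(3k)-S(6k)\le C\big(k^{-\lambda_0}+k^{-\eta\theta/7}S(k/(2n_0))\big),
 \qquad\lambda_0=1-2\gamma-\eta>0.
\]
Suppose that $S(k)=O(k^{-\lambda})$ with $\lambda\ge0$. Summing the last
inequality over $k,2k,4k,\dots$ replaces $\lambda$ by
$\min\{\lambda_0,\lambda+\eta\theta/7\}$. Starting from $\lambda=0$, we reach
$\lambda_0$ in finitely many steps. Then \eqref{eq:HS} yields
$\|H\|_2^2\le CY$, which completes the proof.
\end{proof}

\end{document}
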